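\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\br}{{\bf r}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\begin{document}

\title{Relative dispersion in incompressible turbulence:\\
Exact constraints on the Richardson distribution and its intermittency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relative dispersion is studied analytically in a general incompressible flow,
assuming only upper bounds on the moments of the velocity and on its structure
functions, with exponents $\zeta_q$. We prove that the limiting distribution of
pair separations cannot spread unless it has a cusp at the origin at least as
sharp as $r^{(q-\zeta_q)/(q-1)}$. This rules out Batchelor's Gaussian. Under
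Kolmogorov scaling with exponential velocity tails, Richardson's distribution is
the only admissible stretched exponential. We also prove that the multifractal
formula is a lower bound on the dispersion exponents, and that the third order
structure function bounds the Richardson constant $C_2$. If $\zeta_1>1/3$,
neither Richardson's self-similar distribution nor the doubling time estimate of
$C_2$ can survive at infinite Reynolds number.
\end{abstract}
\maketitle

%%%%%%%%%%% Introduction

The distribution of the distance between two particles in a turbulent flow has
been debated for a century. Richardson's theory of 1926 gives it a sharp peak and
long tails \cite{R26}, while Batchelor argued for a Gaussian \cite{B52}. Boffetta
and Sokolov \cite{BS02} addressed the question by direct numerical simulation at
$Re_\lambda\simeq200$. They found a distribution close to Richardson's, obtained
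$C_2\simeq0.55$ from doubling times, in agreement with experiment \cite{OM00}, and
traced the residual deviations to Eulerian intermittency. Later simulations
confirmed the intermittent corrections \cite{B05}, found departures in the tails
\cite{SBT12} and questioned the $t^3$ range itself \cite{EIH22}.

Rigorous results mostly concern special flows. Besides the white-in-time Kraichnan
ensemble \cite{FGV01}, two-sided $t^3$ bounds are now known for an explicit
deterministic field \cite{HCR25} and for a random model with sweeping
\cite{FM26}. The upper bound in these works follows from H\"older continuity of
the velocity with exponent $1/3$, which an intermittent flow does not have. To our
knowledge, no theorem constrains the shape of the distribution in a general flow.

The aim of this Letter is to derive such constraints from equal-time Eulerian
statistics and incompressibility. We use no closure, no Markov property and no
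assumption on correlation times, so the results apply to Navier--Stokes and
synthetic flows alike. They show which of the findings of \cite{BS02} are forced
by Eulerian scaling, and which must change as the Reynolds number grows.

%%%%%%%%%%% Richardson

In the classical theories the probability density function (pdf) of the
separation obeys
\begin{equation}
\partial_t p=r^{-2}\partial_r\left(r^2K\,\partial_r p\right).
\label{eq:diff}
\end{equation}
For $K=k(t)r^{2-\gamma}$ and a point source, the solution is
\begin{equation}
p(\br,t)\propto\lambda(t)^{-3}\exp\left[-(r/\lambda(t))^\gamma\right].
\label{eq:se}
\end{equation}
Richardson's choice $K=k_0\varepsilon^{1/3}r^{4/3}$, with $\varepsilon$ the mean
dissipation, gives $\gamma=2/3$ and $\langle r^2\rangle=C_2\varepsilon t^3$, where
$C_2=1144k_0^3/81$. Batchelor's choice gives $\gamma=2$, and the mixed form
$K\propto t\,r^{2/3}$ gives $\gamma=4/3$ \cite{O62}. Dimensional analysis cannot
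decide among them. In presence of intermittency, the multifractal argument
\cite{N89,BCCV99} predicts $\langle r^n\rangle\sim t^{\alpha_n}$ with
\begin{equation}
\alpha_n=q\qquad\text{for}\qquad n=q-\zeta_q .
\label{eq:mf}
\end{equation}

%%%%%%%%%%% Setting

We now specify our assumptions. The velocity $\bu(\bx,t)$ is a random field in
three dimensions. It is smooth, divergence free, statistically stationary, and
periodic in a box of any size. Brackets $\langle\cdot\rangle$ include the average
over the box. For each order $q\ge1$ that we use, we assume that for all $\br$
\begin{equation}
S_q(\br)\equiv\langle|\bu(\bx+\br)-\bu(\bx)|^q\rangle\le(a_q r^{h_q})^q ,
\label{eq:H}
\end{equation}
with $h_q=\zeta_q/q$ and $0<h_q<1$. Only upper bounds are needed. They involve
the modulus of the increment, so the case $\zeta_3=1$ is the usual empirical
statement and is not a consequence of the ``4/5'' law.

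Two particles are released independently and uniformly in a ball of diameter
$r_0$. The center of the ball is uniform in the box and independent of $\bu$.
This is the usual pair experiment, averaged over initial separations smaller than
$r_0$. Trajectories are followed in the whole space, without folding back into
the box. Let $\theta(\bx,t)$ be the density, of unit mass, into which the flow
carries the ball. Let $\av{\cdot}$ denote the integral over all $\bx$, averaged
over the flow and over the center. The pair pdf is then
$\av{\theta(\bx)\theta(\bx+\br)}$. By incompressibility each particle stays
uniformly distributed modulo the box, in every realization of $\bu$. Hence, for
any shift $\bz$ and any periodic field $G\ge0$ determined by $\bu$,
\begin{equation}
\av{\theta(\bx+\bz,t)\,G(\bx,t)}=\langle G\rangle .
\label{eq:unif}
\end{equation}

Fully developed turbulence is described by a sequence of such experiments,
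labeled by $j$. The viscosity, the box and $r_0$ may vary freely with $j$, while
$a_q$ and $h_q$ are fixed. We suppose that at each time considered the pair pdf
converges weakly to a probability distribution $p(\br,t)$. No convergence of
$\bu$ or $\theta$ is required.

The pdf of the $j$th experiment is $\int E_j(\bk,t)e^{i\bk\cdot\br}d\bk$, where
$(2\pi)^3E_j$ is the average of $|\hat\theta|^2$. Thus $0\le E_j\le(2\pi)^{-3}$,
and $E_j$ converges pointwise to the transform $E\ge0$ of $p$. If $p$ has a
bounded density, convolution with a narrow Gaussian and monotone convergence show
that $\int E\,d\bk<\infty$. The density is then continuous and largest at the
origin. We measure its cusp by
\begin{equation}
\Delta(r,t)=\int\left(1-\frac{\sin kr}{kr}\right)E(\bk,t)\,d\bk .
\label{eq:Delta}
\end{equation}
This is $p(0,t)$ minus the mean of $p$ on the sphere of radius $r$. It is
infinite if $p$ has no bounded density.

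%%%%%%%%%%% The cusp

Our main result is the following.

(I) {\it Assume (\ref{eq:H}) for one $q>1$. Suppose that $p$ is bounded at times
$t_1<t_2$ and that $p(0,t_1)\ne p(0,t_2)$. Then there is $c>0$ such that, for all
sufficiently small $r$,}
\begin{equation}
\int_{t_1}^{t_2}\Delta(r,t)\,dt\ge c\,r^{\gamma_q},\qquad
\gamma_q=\frac{q-\zeta_q}{q-1}.
\label{eq:cusp}
\end{equation}

The link between the core of the pdf and the Obukhov--Corrsin scaling of a
passive scalar is known phenomenologically \cite{T96}. For a bounded scalar, the
exponent $\gamma_q$ follows by interpolation from the Yaglom inequalities of
\cite{CP94,E96,DDII25}. A cloud from a point source, however, is not bounded
uniformly in $j$, and the pair pdf says nothing about its higher moments. We
overcome this by combining the commutator of \cite{CET94} with a truncated square
of the density, in the spirit of renormalization \cite{DL89,AW18}, and by using
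(\ref{eq:unif}) in place of a bound on $\theta$.

To prove (I), we drop the subscript from $a_q,h_q,\zeta_q$ and put
$q'=q/(q-1)$. We filter with the kernel
$\phi_\ell(\bx)=e^{-|\bx|/\ell}/(8\pi\ell^3)$, for which
\begin{align}
&\hat\phi_\ell=(1+k^2\ell^2)^{-2},\qquad
|\nabla\phi_\ell|=\phi_\ell/\ell,\nonumber\\
&\textstyle\int\phi_\ell(\by)|\by|^\zeta d\by=\frac12\Gamma(3+\zeta)\,\ell^\zeta .
\label{eq:kernel}
\end{align}
The part of the peak lost by filtering is
\begin{equation}
\omega(\ell,t)\equiv\int(1-\hat\phi_\ell^2)E\,d\bk\le26\,\Delta(\ell,t).
\label{eq:omega}
\end{equation}
Indeed, with $s=k\ell$, we have $1-\hat\phi_\ell^2\le\min(1,4s^2)$, while
$1-\sin s/s$ is at least $19s^2/120$ for $s\le1$ and at least $1-\sin1>1/26$ for
$s\ge1$.

Fix $j$ and an auxiliary length $m$, and let $w=\phi_m*\theta$. From
$\partial_t\theta+\nabla\cdot(\bu\theta)=0$ we get
$\partial_tw+\nabla\cdot(\bu w)=\nabla\cdot{\bf e}$, with
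\[
{\bf e}(\bx)=\int\phi_m(\by)\,[\bu(\bx)-\bu(\bx-\by)]\,\theta(\bx-\by)\,d\by .
\]
By (\ref{eq:H}), (\ref{eq:unif}) and (\ref{eq:kernel}),
$\av{|{\bf e}|}\le3am^h$. Filter a second time at scale $\ell$, denoting this
filter by an overbar. Then
\begin{align}
&\partial_t\bar w+\bar\bu\cdot\nabla\bar w=\nabla\cdot(\bar{\bf e}-{\bf J}),
\nonumber\\
&{\bf J}=\overline{\bu w}-\bar\bu\,\bar w=\int\phi_\ell(\by)\,\delta\bu\,D\,d\by,
\label{eq:filt}
\end{align}
where $\delta\bu=\bu(\bx-\by)-\bu(\bx)$ and $D=w(\bx-\by)-\bar w(\bx)$. The last
form of ${\bf J}$ holds because $\int\phi_\ell D\,d\by=0$.

For $M>0$, let $B(s)=s^2$ for $0\le s\le M$ and $B(s)=2Ms-M^2$ for $s>M$. Let
$\chi$ be the indicator of the region $\bar w<M$. All the fields derived from
$\theta$ decay exponentially in space, and integration by parts gives
\begin{equation}
\frac{d}{dt}\int B(\bar w)\,d\bx
=2\int\chi\,\nabla\bar w\cdot({\bf J}-\bar{\bf e})\,d\bx .
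\label{eq:bal}
\end{equation}
Since $w\ge0$, Eq.~(\ref{eq:kernel}) implies $|\nabla\bar w|\le\bar w/\ell$, and so
\begin{equation}
\chi|\nabla\bar w|\le M/\ell .
\label{eq:grad}
\end{equation}
The average of the term with $\bar{\bf e}$ is therefore at most $6Mam^h/\ell$ in
modulus.

To estimate the term with ${\bf J}$, write $[F]=\av{\int\phi_\ell(\by)F\,d\by}$.
H\"older's inequality with weight $|D|$ gives
\begin{equation}
\av{\chi|\nabla\bar w||{\bf J}|}\le
\big[\,|\delta\bu|^q|D|\,\big]^{1/q}\,
\big[\,\chi|\nabla\bar w|^{q'}|D|\,\big]^{1/q'} .
\label{eq:holder}
\end{equation}
In the first factor we use $|D|\le w(\bx-\by)+\bar w(\bx)$. Both terms are
averages of translates of $\theta$, so (\ref{eq:unif}) applies and
\begin{equation}
\big[\,|\delta\bu|^q|D|\,\big]\le2\int\phi_\ell S_q\,d\by
\le\Gamma(3+\zeta)\,a^q\ell^{\zeta}.
\label{eq:first}
\end{equation}
The second factor is controlled by the pair pdf. We have
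\[
[D^2]=\av{w^2}-\av{\bar w^2}
=\int(1-\hat\phi_\ell^2)\hat\phi_m^2E_j\,d\bk\equiv\omega_j .
\]
Also $\av{|\nabla\bar w|^2}\le\omega_j/(4\ell^2)$, because
$4k^2\ell^2\hat\phi_\ell^2\le1-\hat\phi_\ell^2$. By (\ref{eq:grad}) and the
Schwarz inequality,
\begin{equation}
\big[\,\chi|\nabla\bar w|^{q'}|D|\,\big]\le
\left(\frac M\ell\right)^{q'-1}\frac{\omega_j}{2\ell}.
\label{eq:second}
\end{equation}
Put $I_j(t)=\av{B(\bar w)}$ and $N=[2\Gamma(3+\zeta)M]^{1/q}$. Collecting
(\ref{eq:bal})--(\ref{eq:second}), we obtain
\begin{equation}
|I_j(t_2)-I_j(t_1)|\le\frac a\ell\int_{t_1}^{t_2}
\left(N\ell^{h}\omega_j^{1/q'}+6Mm^h\right)dt .
\label{eq:key}
\end{equation}
This inequality holds at any Reynolds number and for any $r_0$. We now let
$j\to\infty$ and then $m\to0$. Since $\hat\phi_m^2$ is integrable, $\omega_j$ is
bounded uniformly in $j$ and $t$. By dominated convergence it tends to a limit
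not larger than $\omega(\ell,t)$.

It remains to show that the left side of (\ref{eq:key}) does not vanish. Let
$\delta=|p(0,t_1)-p(0,t_2)|$. At both times $\omega(\sigma,t)\to0$ as
$\sigma\to0$, so we can fix $\sigma$ such that
\begin{equation}
3\sqrt{p(0,t_i)\,\omega(\sigma,t_i)}\le\delta/4,\qquad i=1,2 .
\label{eq:sigma}
\end{equation}
Choose $M=1/(8\pi\sigma^3)$ and take any $\ell\le\sigma$. The field
$v=\phi_\sigma*\theta$ never exceeds $M$, so $B(v)=v^2$. Since $0\le B'(s)\le2s$,
\[
|I_j-\av{v^2}|\le\av{(\bar w-v)^2}^{1/2}
\left(\av{\bar w^2}^{1/2}+\av{v^2}^{1/2}\right).
\]
At time $t_i$ and in the same double limit, $\av{v^2}\to p(0)-\omega(\sigma)$,
the limit of $\av{\bar w^2}$ is at most $p(0)$, and
\[
\av{(\bar w-v)^2}\to\int(\hat\phi_\ell-\hat\phi_\sigma)^2E\,d\bk\le\omega(\sigma).
\]
As $\omega\le p(0)$, Eq.~(\ref{eq:sigma}) shows that every limit point of
$I_j(t_i)$ lies within $\delta/4$ of $p(0,t_i)$. Using (\ref{eq:omega}) and
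H\"older's inequality in time, (\ref{eq:key}) becomes
\[
\frac\delta2\le Na\,\ell^{h-1}(t_2-t_1)^{1/q}
\left(26\int_{t_1}^{t_2}\Delta(\ell,t)\,dt\right)^{1/q'} .
\]
Here $N$ does not depend on $\ell$, and $(1-h)q'=\gamma_q$. This proves (I)
\cite{note}.

Let us apply it to the family (\ref{eq:se}), with $\lambda(t)$ positive,
continuous and not constant. There $\Delta\le p(0,t)(r/\lambda)^\gamma$, so that
\begin{equation}
\gamma\le\gamma_*\equiv\inf_{q>1}\frac{q-\zeta_q}{q-1}.
\label{eq:gstar}
\end{equation}
Any $\zeta_2>0$ gives $\gamma\le2-\zeta_2<2$. Batchelor's Gaussian, rejected
numerically in \cite{BS02}, is thus not the limit of any sequence of
incompressible flows with a common bound on $S_2$ of the form (\ref{eq:H}). The
value $\zeta_3=1$ gives $\gamma\le1$ and excludes $\gamma=4/3$ as well. The
She--Leveque exponents \cite{SL94} give $\gamma_*\simeq0.82$, reached near $q=10$.
Kolmogorov scaling at all orders gives $\gamma_*=2/3$, which is Richardson's
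value.

%%%%%%%%%%% The tails

We turn to large separations. Let $\tau_R$ be the first time at which the
separation equals $R$. The next result holds for each flow of the sequence, and
also for pairs released at a fixed separation $r_0$.

(II) {\it Assume (\ref{eq:H}) for one $q\ge1$. For all $R\ge2r_0$,}
\begin{align}
{\rm Prob}(\tau_R\le t)&\le\left(13\,a_q\,t\,R^{h_q-1}\right)^q,
\label{eq:tail}\\
\langle\tau_R^{-q}\rangle&\le\left(13\,q'a_q\,R^{h_q-1}\right)^q\quad(q>1).
\label{eq:inv}
\end{align}

Pairs that reach $R$ from a much smaller distance do not sample the increments
fairly. We avoid this bias by bounding the increment with a sum of one-point
quantities, as in \cite{H96,CD08}. Let $g(\bx,t)$ be the mean of
$|\bu(\bx+\bz)-\bu(\bx)|$ over the ball $|\bz|\le R$. By (\ref{eq:H}),
$\langle g^q\rangle^{1/q}\le aR^h$. If $|\bx-\by|\le R$, the balls of radius $R$
around $\bx$ and $\by$ share at least $5/16$ of their volume. Averaging the
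triangle inequality over a third point in the common part gives
\[
|\bu(\bx)-\bu(\by)|\le\tfrac{16}{5}\,[g(\bx)+g(\by)].
\]
Let $g_1(s)$ and $g_2(s)$ be the values of $g$ along the two trajectories. Up to
time $\tau_R$ the separation is at most $R$, and it grows by at least $R/2$. So,
whenever $\tau_R$ is finite,
\begin{equation}
1\le\frac{32}{5R}\int_0^{\tau_R}(g_1+g_2)\,ds .
\label{eq:path}
\end{equation}
Each particle is uniform in the box at all times and the flow is stationary.
Hence each $g_i$ is a stationary process with
$\langle g_i^q\rangle=\langle g^q\rangle$. If $\tau_R\le t$, then (\ref{eq:path})
holds with upper limit $t$. The Markov and Minkowski inequalities give
(\ref{eq:tail}), since $64/5<13$.

For (\ref{eq:inv}) we use the dominated ergodic theorem \cite{W39}: for a
nonnegative stationary process and $q>1$, the quantity
$g_i^*=\sup_{t>0}t^{-1}\int_0^tg_i\,ds$ satisfies
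$\langle(g_i^*)^q\rangle\le(q')^q\langle g_i^q\rangle$. By (\ref{eq:path}),
$1/\tau_R\le32(g_1^*+g_2^*)/(5R)$, and (II) follows.

From now on we suppose that $r_0\to0$ along the sequence. Upper bounds on
${\rm Prob}(r>R)$ and on positive moments pass to the weak limit. Taking
$R=(26a_qt)^{1/(1-h_q)}$ in (\ref{eq:tail}) shows that at least half of the pairs
lie within this distance, so
\begin{equation}
p(0,t)\ge\frac3{8\pi}\,(26\,a_q t)^{-3/(1-h_q)} .
\label{eq:peak}
\end{equation}
The peak diverges as $t\to0$. Therefore a pdf which is bounded at every $t>0$
always satisfies the hypothesis of (I) on some time interval.

Taken together, the core and the tail select Richardson's distribution.

(III) {\it Suppose that for some $b,\beta>0$ and all $q\ge1$, (\ref{eq:H}) holds
with $h_q=1/3$ and $a_q=b\,q^\beta\varepsilon^{1/3}$. If the limiting pdf has the
form (\ref{eq:se}) on a time interval, with $\lambda$ positive, continuous and
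not constant, then}
\begin{equation}
\frac2{3\beta}\le\gamma\le\frac23 .
\label{eq:pinch}
\end{equation}

The upper bound is (\ref{eq:gstar}). For the lower one, put
$z=R^{2/3}/(13b\varepsilon^{1/3}t)$. For $z\ge e$, the choice
$q=(z/e)^{1/\beta}$ in (\ref{eq:tail}) gives
${\rm Prob}(r>R)\le\exp[-(z/e)^{1/\beta}]$. For (\ref{eq:se}) one has
$-\ln{\rm Prob}(r>R)\sim(R/\lambda)^\gamma$ as $R\to\infty$. Hence
$\gamma\ge2/(3\beta)$.

Increments with exponential tails,
$\langle\exp[|\delta\bu|/b(\varepsilon r)^{1/3}]\rangle\le2$, satisfy the
hypothesis with $\beta=1$, because $x^q\le(q/e)^qe^x$. In that case $\gamma=2/3$
is the only possibility, and among the diffusivities $k(t)r^{2-\gamma}$ only the
power $4/3$ remains. Gaussian tails correspond to $\beta=1/2$. Then
(\ref{eq:pinch}) is contradictory, and no stretched exponential can describe both
the core and the tail.

%%%%%%%%%%% Moments and the Richardson constant

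Let us next consider the moments and the Richardson constant. Assume in addition
that $\langle|\bu|^q\rangle\le U^q$. Define $L$ by $a_qL^{h_q}=U$, measure lengths
in units of $L$ and times in units of $L/U$, and put $n=q-\zeta_q$.

(IV) {\it If $t_1\le1$ and $2r_0\le t_1^{q/n}$, then}
\begin{align}
\frac{\langle r^n(t_1)\rangle}{t_1^q}&\le1+3^q+13^q q\ln\frac1{t_1},
\label{eq:mom}\\
\int_{t_1}^1\frac{\langle r^n(t)\rangle}{t^q}\,\frac{dt}t
&\le\frac1q+\left[3^q+(13q')^q\right]\ln\frac1{t_1},
\label{eq:logav}
\end{align}
{\it where the second inequality requires $q>1$.}

To see this, set $R_1=t_1^{q/n}\le t_1$. For $t\ge t_1$ we have
$\langle r^q\rangle^{1/q}\le r_0+2t\le3t$. Since $r^n\le\min(r,1)^n+r^q$,
\[
\langle r^n(t)\rangle\le t_1^q+(3t)^q
+n\int_{R_1}^1R^{n-1}{\rm Prob}(\tau_R\le t)\,dR .
\]
Inserting (\ref{eq:tail}) and using $n\ln R_1=q\ln t_1$ gives (\ref{eq:mom}). To
get (\ref{eq:logav}), integrate against $t^{-q-1}dt$ and use
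\[
\int_0^\infty{\rm Prob}(\tau_R\le t)\,t^{-q-1}dt=\langle\tau_R^{-q}\rangle/q
\]
together with (\ref{eq:inv}).

Thus $\alpha_n\ge q$: in the limit of short times, no moment of order
$n=q-\zeta_q$ can exceed the multifractal prediction (\ref{eq:mf}) by more than a
logarithm. On a logarithmic average over time even this factor is absent. In
particular, let $S_3\le A\varepsilon r$. Then $n=2$, the unit of $r^2/t^3$ is
$A\varepsilon$, and $3^3+19.5^3<7500$. If $\langle r^2\rangle/(\varepsilon t^3)$
tends to $C_2$ in the inertial range (first $j\to\infty$, then $t\to0$), dividing
(\ref{eq:logav}) by $\ln(1/t_1)$ gives
\begin{equation}
C_2\le7500\,A .
\label{eq:C2}
\end{equation}
The numerical factor is crude and is of no use as an estimate of $C_2$. The
content of (\ref{eq:C2}) is that the third order moment alone controls the
Richardson constant, however strong the intermittency of higher orders.

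%%%%%%%%%%% Intermittency

Finally, we discuss the deviations from Richardson's description. Suppose that
$\zeta_q>q/3$ for some $1\le q<3$. This holds for every such $q$ if $\zeta_q$ is
concave, with $\zeta_0=0$ and $\zeta_3=1$, and is not linear on $[0,3]$. By
(\ref{eq:tail}), for any fixed $x>0$,
\[
{\rm Prob}(r>x\,t^{3/2})\le
\left(13\,a_q\,x^{h_q-1}\,t^{(3h_q-1)/2}\right)^q\to0
\]
as $t\to0$. No self-similar distribution of width $t^{3/2}$, Richardson's
included, can then be the inertial range limit. By (\ref{eq:peak}), the peak
diverges faster than Richardson's $t^{-9/2}$.

The $t^3$ law may still hold, but it must be carried by rare pairs. Here $n<2$,
and H\"older's inequality gives
$\langle r^2\rangle^{4-n}\le\langle r^n\rangle^2\langle r^4\rangle^{2-n}$. If
$\langle r^2\rangle\ge ct^3$, then (\ref{eq:mom}) yields, for small $t$,
\begin{equation}
\frac{\langle r^4\rangle}{\langle r^2\rangle^2}\ge
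\frac{c'\,t^{-\mu}}{|\ln t|^{2/(2-n)}},\qquad
\mu=\frac{3\zeta_q-q}{2-q+\zeta_q}>0 .
\label{eq:flat}
\end{equation}
The She--Leveque value of $\zeta_2$ gives $\mu\simeq0.13$.

The doubling time estimate of $C_2$ is affected as well. In \cite{BS02}, $k_0$ is
obtained from the mean time between first arrivals at successive thresholds
$R'<R''$. According to (\ref{eq:diff}) this time is
$(R''^{2/3}-R'^{2/3})/(2k_0\varepsilon^{1/3})$. Suppose that the formula holds with
a single $k_0$ at all thresholds from the initial separation up to $R\ge2r_0$.
Summing over them gives $\langle\tau_R\rangle\le R^{2/3}/(2k_0\varepsilon^{1/3})$.
On the other hand, integrating (\ref{eq:tail}) with $q=1$ gives
$\langle\tau_R\rangle\ge R^{1-\zeta_1}/(26a_1)$. Returning to physical units,
\begin{equation}
k_0\le13\,a_1\,\varepsilon^{-1/3}R^{\zeta_1-1/3}.
\label{eq:k0}
\end{equation}
The resulting estimate of $C_2$ is at most a constant times $R^{3\zeta_1-1}$, and
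it vanishes deep in the inertial range. The exponent is only about $0.09$, so
there is no conflict with the approximate plateau seen at $Re_\lambda\simeq200$.

%%%%%%%%%%% Summary

In summary, we have shown that Eulerian structure functions constrain the pair
separation pdf at both ends, in any incompressible flow. A spreading pdf must
have a cusp of exponent at most $(q-\zeta_q)/(q-1)$, which excludes the Gaussian.
Under Kolmogorov scaling with exponential tails, Richardson's form is the only
stretched exponential left. The third order structure function bounds $C_2$,
while intermittency necessarily destroys the self-similarity of the pdf on the
scale $t^{3/2}$. These results are conditional on (\ref{eq:H}), which has not been
derived from the Navier--Stokes equation. They give no lower bound on dispersion
and do not determine $C_2$. We have also not shown that Richardson's pdf, or the
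exponent $\gamma_*$, is attained by a flow satisfying (\ref{eq:H}). A measurement
of the cusp at high Reynolds number would show how close real turbulence comes to
the bound (\ref{eq:gstar}).

\begin{thebibliography}{99}
\bibitem{note} The same proof applies to particles with independent Brownian
noises of diffusivity $\kappa_j\to0$. Equation (\ref{eq:unif}) is unchanged, and
(\ref{eq:bal}) acquires the term $-2\kappa_j\int\chi|\nabla\bar w|^2d\bx$. Its
modulus is at most $2\kappa_jM/\ell^2$, which vanishes as $j\to\infty$.
\end{thebibliography}

\end{document}
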